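\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\hrho}{\widehat{\rho}}
\newcommand{\hphi}{\widehat{\varphi}}

\begin{document}

\title{A short proof of the existence and decay of plasmons\\ for the Hartree equations with Coulomb interaction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the two main theorems of Nguyen and You on the linearized Hartree equations with Coulomb interaction in $\RR^d$, $d\ge2$. They concern the survival threshold and Landau damping of plasmons, and the Klein--Gordon decay of the density. A Stieltjes representation excludes unstable and embedded modes together. Convexity of the plasmon branch follows from concavity of the geometric mean, and one Taylor formula gives the damping rate for all admissible equilibria. The Green function is estimated by Plancherel's theorem, without contour deformation. The original damping formulas and the original bound near $t=0$ need corrections, which we supply and justify.
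\end{abstract}

\tableofcontents

\section{Introduction}

We study the linear problem
\begin{equation}\label{lin}
i\partial_t\gamma=[-\Delta,\gamma]+[w\star_x\rho,\,\mu(-\Delta)],\qquad \gamma_{|t=0}=\gamma_0,
\end{equation}
on $\RR^d$, $d\ge2$, which governs small perturbations of a homogeneous Fermi gas in the Hartree approximation. The unknown is an operator with kernel $\gamma(t,x,y)$ and density $\rho(t,x)=\gamma(t,x,x)$. The potential is Coulomb's, $\widehat w(k)=|k|^{-2}$. A factor $(2\pi)^{-d}$ is absorbed into $\mu$, so that the steady state has kernel $\int e^{ip\cdot(x-y)}\mu(|p|^2)\,dp$ and density $\rho_\mu=\int\mu(|p|^2)\,dp$.

The stability theory of these states began with Lewin and Sabin \cite{LS}, for short-range potentials. Nguyen and You \cite{NY} showed that in the Coulomb case the long waves carry undamped or weakly damped oscillations, called plasmons, which dominate the density at large times. Their work is the quantum counterpart of the Vlasov--Poisson theory in \cite{BMM,HKNR,IPWW,Toan}. More recently, Bian, Grenier, Lafleche and Q.-H.~Nguyen \cite{BGLN} treated analytic equilibria in $\RR^3$ uniformly in the Planck constant. Dan \cite{Dan} used \cite{NY} as an input for the Hartree--Fock equation, and Li, Q.-H.~Nguyen and Xue \cite{LNX} obtained pointwise bounds for compactly supported Vlasov equilibria. We know of no second proof that covers the equilibria of \cite{NY}, and our aim is to give a short one. Comparisons with \cite{NY} refer to its arXiv version, and none of its results is used.

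\subsection{Dispersion relation}

Let $\varphi(u)=\int_{\RR^{d-1}}\mu(u^2+|p'|^2)\,dp'$, $\tau_0=\sqrt{2\rho_\mu}$ and $\kappa=|k|$. The symbol of \eqref{lin} is the Lindhard function
\begin{equation}\label{defD}
D(\lambda,k)=1+\frac{i}{\kappa^2}\int\frac{\mu(|p|^2)-\mu(|p-k|^2)}{\lambda-2ik\cdot p+i\kappa^2}\,dp
=1+\int_0^\infty e^{-\lambda t}K(t,k)\,dt,
\end{equation}
where $\Re\lambda>0$ and
\[
K(t,k)=2\kappa^{-2}\sin(\kappa^2t)\,\hphi(2\kappa t).
\]
The second form, found in \cite{LS}, comes from writing the reciprocal of the denominator as a Laplace integral. By continuity, $D(\lambda,0)=1+\tau_0^2/\lambda^2$.

\subsection{Plasmons}

Plasmons are the zeros of $D$ on or near the imaginary axis. Let $\Upsilon=\sup\{|p|:\mu(|p|^2)\ne0\}$. If $\Upsilon=\infty$, the survival threshold is $\kappa_0=0$. If $\Upsilon<\infty$, put
\[
J(y,\kappa)=\frac12\int_{|u|<\Upsilon}\frac{\varphi(u)\,du}{(y-u)(y+\kappa-u)},\qquad y\ge\Upsilon .
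\]
This function decreases in both variables. The threshold $\kappa_0$ and two further positive constants are therefore determined by
\begin{equation}\label{threshold}
\kappa_0^2=J(\Upsilon,\kappa_0),\qquad
\widetilde\kappa_1=-\partial_yJ(\Upsilon,\kappa_0),\qquad
\theta_0=\frac{2\kappa_0-\partial_\kappa J(\Upsilon,\kappa_0)}{\widetilde\kappa_1}.
\end{equation}

\subsection{Equilibria}\label{sec-mu}

Following \cite{NY}, we assume:
\begin{itemize}
\item $\mu\in C^{n_0}([0,\infty))$ for an integer $n_0\ge\frac{d+15}2$, and $\mu(|p|^2)>0$ for $|p|<\Upsilon$.
\item If $\Upsilon=\infty$, there is $n_1\ge n_0+\frac{d+1}2$ with
\begin{equation}\label{decaymu}
|\mu^{(n)}(e)|\lesssim\langle e\rangle^{-n_1},\qquad 0\le n\le n_0 .
\end{equation}
\item If $\Upsilon<\infty$, then $\mu(|p|^2)/(\Upsilon-|p|)^{n_1}$ has a positive limit as $|p|\uparrow\Upsilon$, for some $n_1$.
\item If $d=2$, then $\mu'\le0$.
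\end{itemize}
In \cite{NY}, condition \eqref{decaymu} is displayed only for $n=0$, but decay of the derivatives is used to bound $\hphi$ and to compute the damping rate. We make this explicit. We need it only for \eqref{phihat} below, a special case of the bound on $\hphi$ used there.

\subsection{Main results}

\begin{theorem}\label{thm1}
Let $\mu$ be as in Section \ref{sec-mu}, and let $m=\lfloor d/2\rfloor+1$.
\begin{itemize}
\item For every $k$, the function $D(\cdot,k)$ is holomorphic and has no zero in $\Re\lambda>0$.
\item For $\kappa\le\kappa_0$ it has exactly two imaginary zeros $\lambda_\pm=\pm i\tau_*(k)$. The radial function $\tau_*$ satisfies $\tau_*(0)=\tau_0$, $\tau_*(\kappa_0)=2\kappa_0\Upsilon+\kappa_0^2$ if $\Upsilon<\infty$, and
\begin{equation}\label{KG}
c_0\kappa\le\tau_*'\le C_0\kappa,\qquad c_0\le\tau_*''\le C_0,
\end{equation}
with positive constants $c_0,C_0$.
\item The function $D$ has a $C^{m+1}$ extension to $(\CC\setminus\{0\})\times\RR^d$. For some $\delta_0>0$, its zeros $\lambda_\pm$ continue as radial $C^{m+1}$ functions on $\{\kappa\le\kappa_0+\delta_0\}$, and $\tau_*=\pm\Im\lambda_\pm$ satisfies \eqref{KG} there. For $\kappa_0<\kappa\le\kappa_0+\delta_0$ we have $\Re\lambda_\pm<0$, and in terms of the phase velocity $\nu_*=\tau_*/(2\kappa)$:
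\begin{itemize}
\item[(i)] if $\Upsilon=\infty$, then $\nu_*=\frac{\tau_0}{2\kappa}+\cO(\kappa)$ and
\begin{equation}\label{law1}
\Re\lambda_\pm=\frac{\pi}{\tau_0}\,\nu_*^2\,\frac{\varphi(\nu_*+\frac\kappa2)-\varphi(\nu_*-\frac\kappa2)}{\kappa}\,(1+\cO(\kappa));
\end{equation}
\item[(ii)] if $\Upsilon<\infty$, then $\nu_*=\Upsilon+\frac\kappa2-\theta_0(\kappa-\kappa_0)+\cO((\kappa-\kappa_0)^2)$ and
\begin{equation}\label{law2}
\Re\lambda_\pm=-\frac{\pi}{\widetilde\kappa_1}\Big[\varphi(\nu_*-\tfrac\kappa2)-\varphi(\nu_*+\tfrac\kappa2)\Big](1+\cO(\kappa-\kappa_0)).
\end{equation}
\end{itemize}
\item For each $\delta>0$, $|D|$ has a positive lower bound on $\{\Re\lambda\ge0,\ \kappa\ge\kappa_0+\delta\}$.
\end{itemize}
\end{theorem}

\begin{theorem}\label{thm2}
Let $\mu$ be as above, let $N_2>d+2$, let $N_3>d$ be an integer, and suppose that
\begin{equation}\label{data}
\sum_{|\alpha|+|\beta|\le N_3}\big\|(1+|x|+|y|)^{N_2}\partial_x^\alpha\partial_y^\beta\gamma_0\big\|_{L^1_{x,y}}<\infty .
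\end{equation}
Then $\rho=\sum_\pm\rho^{osc}_\pm+\rho^r$, where for $t\ge1$
\begin{align}
\|\rho^{osc}_\pm(t)\|_{L^p}&\lesssim\langle t\rangle^{-d(1/2-1/p)},&&2\le p\le\infty,\label{osc}\\
\|\rho^r(t)\|_{L^p}&\lesssim\langle t\rangle^{-2-d(1-1/p)}\log(1+t),&&1\le p\le\infty.\label{reg}
\end{align}
Here $\rho^{osc}_\pm$ is the plasmon wave driven by the free density, defined in \eqref{rep}. A decomposition with these bounds also exists on $0\le t<1$ if $N_3\ge2d$, and in general does not if $N_3<2d$.
\end{theorem}

These are Theorems 1.1 and 1.2 of \cite{NY}, with a sign misprint in $\tau_*=\pm\Im\lambda_\pm$ fixed and with two corrections. First, the damping laws are printed there with other constants and with an approximate phase velocity. Remark \ref{rem-laws} shows that those forms fail in general, and recovers the approximations under conditions that make them valid. Second, the restriction near $t=0$ is absent there; a counterexample is given at the end of Section \ref{sec-decay}.

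The proof rests on four observations.
\begin{itemize}
\item $D-1$ is a Stieltjes function of $\lambda^2$. This excludes unstable and embedded zeros of $D$, and also shows that $D-1$ never vanishes.
\item The region above the graph of $\tau_*$ is a sublevel set of a convex function. This replaces the explicit computation of $\tau_*'$ and $\tau_*''$ in \cite{NY}.
\item $D$ is smooth at the threshold, even when $\kappa_0=0$. Both damping laws are then the same first-order Taylor formula.
\item $\tau_0^2D/(D-1)$ is a Klein--Gordon symbol plus a small error. Bounds in $L^2_t$ on the rest of the Green function follow, and they suffice for Theorem \ref{thm2}. The pointwise Green function bounds of \cite[Section 3]{NY} are neither needed nor reproved.
\end{itemize}
Several ingredients are borrowed. Spectral representations of response functions are classical \cite{GV}, and the sign condition behind ours is Penrose's \cite{Penrose}, also used in \cite{NY,IPWW,BGLN}. Passing to $1/(D-1)$ is the first step of Mori's continued fraction \cite{Mori}. Our extension of $D$ and Lemma \ref{lem-div} are elementary cases of almost analytic extension and smooth division \cite{Mather}. The splitting of the Green function and the integration by parts in time follow \cite{BMM,HKNR,Toan,NY}.

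\subsection{Notation}

We write $\widehat h(k)=\int e^{-ik\cdot x}h(x)\,dx$, denote convolution over $[0,t]$ by $\star_t$, and identify radial functions of $k$ with functions of $\kappa$. The Wirtinger derivatives in $\lambda$ are $\partial$ and $\bar\partial$. We set $N=d+7$, and note that $m\ge2$ and $d<2m\le d+2$.

For bounded $\kappa>0$, the notation $u=\cS_n(W)$ means that
\[
\kappa^{|\alpha|}|\nabla^\alpha u|\lesssim W
\]
for all derivatives in $(\Re\lambda,\Im\lambda,\kappa)$ of order $|\alpha|\le n$, with at most $m+1$ differentiations in $\kappa$. We abbreviate $\cS=\cS_{d+4}$. Such bounds multiply, and $1/u=\cS_n(1/W)$ if in addition $|u|\gtrsim W$. They also survive a substitution $\lambda=\ell(\kappa)$ when $\ell$ has $m+1$ bounded derivatives.

\section{Fourier--Laplace approach}

\subsection{Resolvent equation}

Put $\Gamma(t,k,y)=\int e^{-ik\cdot x}\gamma(t,x-y,x+y)\,dx$. Then \eqref{lin} becomes
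\[
(\partial_t-k\cdot\nabla_y)\Gamma=-2\kappa^{-2}\sin(k\cdot y)\,\hphi(2|y|)\,\hrho(t,k).
\]
Integrating along characteristics and setting $y=0$ gives
\begin{equation}\label{volterra}
\hrho+K\star_t\hrho=\hrho^0,\qquad \hrho^0(t,k)=\int e^{-ik\cdot x}\gamma_0(x-tk,x+tk)\,dx .
\end{equation}
Thus $\hrho=\widehat G\star_t\hrho^0$, where the Green function $\widehat G$ has Laplace transform $1/D$.

\begin{lemma}\label{lem-phi}
The function $\varphi$ is even, $\varphi'<0$ on $(0,\Upsilon)$, and
\begin{equation}\label{phihat}
|\hphi^{(j)}(s)|\lesssim\langle s\rangle^{-N},\qquad 0\le j\le N .
\end{equation}
In particular, $\varphi$ has $N-2$ bounded continuous derivatives on $\RR$.
\end{lemma}

\begin{proof}
In polar coordinates,
\begin{equation}\label{abel}
\varphi(u)=c_d\int_{u^2}^\infty\mu(e)(e-u^2)^{(d-3)/2}\,de,
\end{equation}
which has a negative derivative on $(0,\Upsilon)$ if $d\ge3$. If $d=2$, then $\varphi'(u)=2u\int\mu'(u^2+r^2)\,dr<0$ there, since $\mu$ decreases from $\mu(u^2)>0$ to $0$.

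If $\Upsilon<\infty$, then \eqref{decaymu} holds with any exponent, so we may use it in all cases. As $N+d<2n_1$, the function $\hphi^{(j)}(s)=\int(-ip_1)^je^{-isp_1}\mu(|p|^2)\,dp$ is bounded. For $|s|\ge1$ we may assume by truncation that $\mu$ has compact support, since our bound will depend only on the constant in \eqref{decaymu}. Integrating by parts $n_0$ times in $p_1$ produces terms $s^{-n_0}\int e^{-isp_1}p_1^l\mu^{(n)}(|p|^2)\,dp$ with $l\le N+n_0$ and $n\le n_0$. The Fourier transform of a smooth density on the unit sphere is $\cO(|\xi|^{-(d-1)/2})$ \cite[Chapter VIII]{Stein}. Hence each term is at most
\[
C|s|^{-n_0-\frac{d-1}2}\int_0^\infty r^{l+\frac{d-1}2}\langle r\rangle^{-2n_1}\,dr .
\]
Here $n_0+\frac{d-1}2\ge N$, and the integral converges because $l+\frac{d+1}2\le2n_0+d<2n_1$.
\end{proof}

Let $f(s,\kappa)=2\hphi(2s)\int_0^s\cos(\kappa r)\,dr$, so that $K=\kappa^{-1}f(\kappa t,\kappa)$ and
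\begin{equation}\label{defF}
D(\lambda,k)=1+\kappa^{-2}F(\lambda/\kappa,\kappa),\qquad F(\zeta,\kappa)=\int_0^\infty e^{-\zeta s}f(s,\kappa)\,ds .
\end{equation}
By \eqref{phihat}, $F$ is continuous on $\{\Re\zeta\ge0,\ \kappa\ge0\}$. Also $|\partial_s^l\partial_\kappa^jf|\lesssim\langle s\rangle^{j+1-N}$ for bounded $\kappa$ and $l\le N$. This bound and the definition of $K$ give, for $l+j\le N$,
\begin{align}
|\kappa^j\partial_\kappa^j\partial_t^lK|&\lesssim\kappa^{l-1}\langle\kappa t\rangle^{j+1-N},&&\kappa\lesssim1,\label{Klow}\\
|\partial_\kappa^jK|&\lesssim\kappa^{-2}\langle\kappa t\rangle^{j-N},&&\kappa\gtrsim1.\label{Khigh}
\end{align}

\begin{lemma}\label{lem-ext}
The function $D$ has a $C^{m+1}$ extension to $(\CC\setminus\{0\})\times\RR^d$, radial in $k$, with $D(\bar\lambda,k)=\overline{D(\lambda,k)}$. For bounded $\kappa$, we have $D-1=\cS(\kappa^{-2})$ on $\Re\lambda\ge0$, and
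\begin{equation}\label{expand}
D-1=\frac{\tau_0^2}{\lambda^2}\Big(1-\frac{b}{\lambda^2}+\cS\Big(\frac{\kappa^4}{|\lambda|^4}\Big)\Big)\qquad\text{on }|\lambda|\gtrsim\kappa,
\end{equation}
where $b=\beta\kappa^2+\kappa^4$ and $\beta=12\rho_\mu^{-1}\int u^2\varphi\,du$.
\end{lemma}

\begin{proof}
Let $L=m+4$, so that $L\ge6$ and $L+m+1\le N$. Fix a smooth $\psi$, equal to $1$ on $[0,\infty)$ and to $0$ on $(-\infty,-1]$. For $\Re\lambda\ge0$ and $\lambda,k\ne0$, integration by parts gives
\begin{equation}\label{ext}
D=1+\sum_{l<L}\frac{\partial_t^lK(0,k)}{\lambda^{l+1}}+\frac{I_L}{\lambda^L},\qquad
I_l=\int_0^\infty e^{-\lambda t}\psi(t\Re\lambda)\,\partial_t^lK\,dt .
\end{equation}
We take \eqref{ext} as the definition of $D$ for all $\lambda\ne0$. All derivatives of $e^{-x}\psi(x)$ are bounded, so each derivative of $I_l$ in $\lambda$ costs a factor $t$. By \eqref{Klow}, $I_l=\cS(\kappa^{l-2})$ for $l\le L$. The case $l=0$ is the first estimate. The case $l=L$ shows that the derivatives of $I_L$ in $(\lambda,k)$ of order at most $m+1$ are $\cO(\kappa)$. Hence $I_L$, set to $0$ at $k=0$, is $C^{m+1}$.

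Finally, $K$ is odd in $t$, and for odd $l$ the coefficient $\partial_t^lK(0,k)$ is $\kappa^{l-1}$ times a polynomial in $\kappa^2$. For $l=1,3$ it equals $\tau_0^2$ and $-\tau_0^2b$. This gives the regularity of $D$ and \eqref{expand}.
\end{proof}

\subsection{Spectral stability}

Define $\sigma(v,\kappa)=\kappa^{-1}[\varphi(v-\frac\kappa2)-\varphi(v+\frac\kappa2)]$, with $\sigma(v,0)=-\varphi'(v)$.

\begin{proposition}\label{prop-stab}
Let $\kappa\ge0$ and $\Re\zeta\ge0$. Then $F(\zeta,\kappa)\ne0$, and $F$ is a negative real number only if $\zeta=2i\nu$ with $\nu$ real and $|\nu|\ge\Upsilon+\frac\kappa2$. Moreover,
\begin{equation}\label{ImF}
\Im F(2i\nu,\kappa)=-\tfrac\pi2\,\sigma(\nu,\kappa),\qquad\nu\in\RR .
\end{equation}
In particular, for $k\ne0$, any zero of $D$ in $\Re\lambda\ge0$ is imaginary, with $|\lambda|\ge2\kappa\Upsilon+\kappa^2$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem-phi}, $\sigma$ is odd, Lipschitz and integrable in $v$. It is positive on the interval $I=\{v>0:|v-\frac\kappa2|<\Upsilon\}$ and vanishes on $[0,\infty)\setminus I$. Since $f(s,\kappa)=2\int_0^\infty\sigma\sin(2sv)\,dv$, Fourier inversion gives \eqref{ImF}, and
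\begin{equation}\label{stieltjes}
F(\zeta,\kappa)=\int_I\frac{4v\,\sigma(v,\kappa)}{\zeta^2+4v^2}\,dv,\qquad\Re\zeta>0 .
\end{equation}
This integral is positive for real $\zeta$. Otherwise $\Im\zeta^2\ne0$, and it is not real.

On the boundary, by symmetry, let $\zeta=2i\nu$ with $\nu\ge0$. If $\nu\in I$, then $F$ is not real, by \eqref{ImF}. If $\nu\notin I$, then $|\sigma(v,\kappa)|\lesssim|v-\nu|$, and \eqref{stieltjes} persists by dominated convergence. So $F>0$ when $\nu$ lies to the left of $I$, and $F<0$ when it lies to the right.
\end{proof}

\subsection{Oscillatory modes}

\begin{proposition}\label{prop-modes}
In $\Re\lambda\ge0$, the function $D$ has exactly two zeros $\pm i\tau_*$ if $\kappa\le\kappa_0$, and none if $\kappa>\kappa_0$. They have the endpoint values, the continuation and the bounds \eqref{KG} stated in Theorem \ref{thm1}.
\end{proposition}

\begin{proof}
\emph{Existence.} At $k=0$ the zeros are $\pm i\tau_0$. If $\Upsilon=\infty$, Proposition \ref{prop-stab} excludes all others. Let $\Upsilon<\infty$, and let $\tau\ge2\kappa\Upsilon+\kappa^2$ be positive. Formula \eqref{stieltjes} reads $F(2i\nu,\kappa)=\frac12\int_\RR\sigma\,(v-\nu)^{-1}dv$, and the substitutions $u=v\mp\frac\kappa2$ give
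\[
D(i\tau,k)=1-H(\tau,\kappa),\qquad H(\tau,\kappa)=2\int_{|u|<\Upsilon}\frac{\varphi(u)\,du}{(\tau-2\kappa u)^2-\kappa^4}.
\]
This also holds at $\kappa=0$. Since $\varphi(u)\lesssim(\Upsilon-u)^3$, we may differentiate twice under the integral, up to the edge $\tau=2\kappa\Upsilon+\kappa^2$. We have $\partial_\tau H<0$, $H\to0$ as $\tau\to\infty$, and
\begin{equation}\label{HJ}
H(2\kappa y+\kappa^2,\kappa)=\kappa^{-2}J(y,\kappa).
\end{equation}
So $H=1$ has a root exactly when $J(\Upsilon,\kappa)\ge\kappa^2$, that is, when $\kappa\le\kappa_0$. By monotonicity the root $\tau_*$ is unique and continuous in $\kappa$, and it reaches the edge at $\kappa_0$.

\emph{Continuation.} The Cauchy--Riemann equations hold up to the imaginary axis. At $i\tau_*$, the real differential of $D(\cdot,k)$ is therefore multiplication by $-i\partial_\tau[D(i\tau,k)]\ne0$. Lemma \ref{lem-ext} and the implicit function theorem show that $i\tau_*$ extends to a $C^{m+1}$ zero $\lambda_+$ on a slightly larger ball. It is radial by local uniqueness. Set $\lambda_-=\bar\lambda_+$.

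\emph{Convexity.} Since $\tau_*$ is radial, $\tau_*'(0)=0$. By continuity, \eqref{KG} follows for small $\delta_0$ once $\tau_*''>0$ on $[0,\kappa_0]$. From \eqref{expand} we get $\lambda_+^2=-\tau_0^2-\beta\kappa^2+\cO(\kappa^4)$, so $\tau_*''(0)=\beta/\tau_0>0$. This settles the case $\Upsilon=\infty$.

For $\Upsilon<\infty$, write $H=2\int\varphi\,h^{-2}du$ with
\[
h=\sqrt{(X-Y)(X+Y)},\qquad X=\tau-2\kappa u,\quad Y=\kappa^2 .
\]
This geometric mean is concave in $(X,Y)$ and nonincreasing in $Y\ge0$. As $X$ is linear and $Y$ is convex, $h$ is concave in $(\tau,\kappa)$. Fix a point of the branch, and let dots denote derivatives in the constant direction $(\tau_*',1)$. Differentiating $H(\tau_*,\kappa)=1$ twice gives
\[
-\partial_\tau H\;\tau_*''=\ddot H=\int\varphi\,\big(12h^{-4}\dot h^2-4h^{-3}\ddot h\big)\,du\ \ge\ 12\int\varphi\,h^{-4}\dot h^2\,du .
\]
The last integral is positive, because $h\dot h=(\tau_*-2\kappa u)(\tau_*'-2u)-2\kappa^3$ is a nonzero polynomial in $u$.
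\end{proof}

\subsection{Landau damping}

\begin{proposition}\label{prop-damp}
Let $A>0$ be the value of $\partial_\tau[D(i\tau,k)]$ at $(\tau_*(\kappa_0),\kappa_0)$. As $\kappa\downarrow\kappa_0$,
\begin{equation}\label{law}
\Re\lambda_\pm=-\frac{\pi\,\sigma(\nu_*,\kappa)}{2A\kappa^2}\,(1+\cO(\kappa-\kappa_0)).
\end{equation}
\end{proposition}

\begin{proof}
The horizontal segment from $i\tau_*$ to $\lambda_+$ lies within $\cO(\kappa-\kappa_0)$ of $i\tau_*(\kappa_0)$. Since $D$ is $C^2$, its derivative in $\Re\lambda$ on this segment is $-iA+\cO(\kappa-\kappa_0)$. Hence
\[
0=D(\lambda_+,k)=D(i\tau_*,k)+\big(-iA+\cO(\kappa-\kappa_0)\big)\Re\lambda_+ .
\]
Take imaginary parts, and use \eqref{defF} and \eqref{ImF}.
\end{proof}

\subsection{Proof of Theorem \ref{thm1}}

Proposition \ref{prop-modes} gives everything except the damping laws and the final lower bound. If $\Upsilon=\infty$, then $A=2/\tau_0$ and $\tau_*=\tau_0+\cO(\kappa^2)$, so \eqref{law} is \eqref{law1}. If $\Upsilon<\infty$, then $A=\widetilde\kappa_1/(2\kappa_0^3)$ by \eqref{HJ}, so \eqref{law} is \eqref{law2}. In this case $y=\nu_*-\frac\kappa2$ solves $J(y,\kappa)=\kappa^2$ for $0<\kappa\le\kappa_0$. Thus $y(\kappa_0)=\Upsilon$ and $y'(\kappa_0)=-\theta_0$, which gives the expansion of $\nu_*$. In both cases $\sigma(\nu_*,\kappa)>0$ just above $\kappa_0$, so $\Re\lambda_\pm<0$.

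On $\{\Re\lambda\ge0,\ \kappa\ge\kappa_0+\delta\}$, the function $D$ is continuous and has no zero. It tends to $1$ at infinity, by \eqref{Khigh} for large $\kappa$ and by \eqref{expand} for bounded $\kappa$. So $|D|$ is bounded below there. \qed

\begin{remark}[The damping laws printed in \cite{NY}]\label{rem-laws}
This remark is not used later. The proof of \eqref{law} applies to every extension of $D$ that is $C^2$ near the threshold point, so the differences below are not due to our choice of extension.

For $\Upsilon=\infty$, the printed rate is $\pi u^2\varphi'(u)$ at $u=\tau_0/(2\kappa)$. If $|\varphi''|\lesssim|\varphi'|$ at infinity, then \eqref{law1} reduces to this rate divided by $\tau_0$, with relative error $\cO(\kappa)$. The factor $1/\tau_0$ is present in the computation in \cite{NY}. For faster tails the reduction fails. If $\varphi=ce^{-u^2}$, then $\beta=6$ and $\nu_*^2=\tau_0^2/(4\kappa^2)+\frac32+o(1)$. The ratio of \eqref{law1} to the printed rate then tends to $2e^{-3/2}\tau_0^{-2}\sinh(\tau_0/2)$.

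For $\Upsilon<\infty$, the printed prefactor $\pi/(2\widetilde\kappa_1\kappa)$ is that of $\Re\lambda_\pm/(2\kappa)$, and $\nu_*$ is replaced by its linear part. By \eqref{abel}, $\varphi(u)\sim c(\Upsilon-u)^{n_1+(d-1)/2}$, so this replacement always costs a factor $1+o(1)$. It costs only $1+\cO(\kappa-\kappa_0)$ if $|\varphi'(u)|\lesssim\varphi(u)/(\Upsilon-u)$. This condition follows from \eqref{abel} for all $d\ge3$, and holds for $d=2$ if $|\mu'(e)|\lesssim(\Upsilon^2-e)^{n_1-1}$.

For $d=2$ some such condition is needed. Since $\log J$ is convex, differentiating $\log J(y,\kappa)=2\log\kappa$ twice gives $y''(\kappa_0)>0$. So the replacement lowers $y$ by an amount comparable to $(\kappa-\kappa_0)^2$. Take $n_1\ge3n_0$, and add to $(1-e)_+^{n_1}$ smooth downward steps of height $s^{n_1+1/4}$ and width $s^3$, ending at $e=1-s$, for $s=2^{-j}$, $j\ge2$. When $y^2=1-s$, we have $\kappa-\kappa_0\asymp s$ and $\varphi(y)\asymp s^{n_1+1/2}$, while the replacement raises $\varphi$ by at least $cs^{n_1+5/4}$. The relative error is then at least $cs^{3/4}$.
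\end{remark}

\section{Green function}

\subsection{Green function in Fourier space}

Decrease $\delta_0$ so that, for $\kappa\le\kappa_0+\delta_0$, the real differential of $D(\cdot,k)$ at $\lambda_\pm$ is invertible and $\partial D(\lambda_\pm,k)\ne0$. Put
\[
z_\pm=\lambda-\lambda_\pm(k),\qquad r_\pm(k)=1/\partial D(\lambda_\pm(k),k).
\]
The functions $r_\pm$ are $C^m$ in $k$. Although $D$ need not be holomorphic near $\lambda_\pm$, we can still divide by $z_\pm$ in the right half-plane.

\begin{lemma}\label{lem-div}
Suppose that $E=\cS(\kappa^4)$ on a disc $|z_+|\le\varepsilon\kappa$, that $E$ vanishes at $\lambda_+$, and that $E$ is holomorphic in $\lambda$ where $\Re\lambda>0$. On that part of the disc,
\[
E=z_+\,\partial E(\lambda_+)+z_+^2h,\qquad h=\cS_{d+2}(\kappa^2).
\]
\end{lemma}

\begin{proof}
Write $z=z_+$. Taylor's formula at $\lambda_+$ gives the identity with
\[
h=\frac{\bar z}{z^2}\,\bar\partial E(\lambda_+)+\int_0^1(1-\theta)\Big[\partial^2E+2\frac{\bar z}{z}\,\partial\bar\partial E+\frac{\bar z^2}{z^2}\,\bar\partial^2E\Big]\,d\theta,
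\]
the second derivatives being evaluated at $\lambda_++\theta z$. The term with $\partial^2E$ is $\cS_{d+2}(\kappa^2)$. Since $\bar\partial E$ vanishes identically near $(\lambda,\kappa)$, Taylor's formula at $\lambda$ gives
\[
|\nabla^\alpha\bar\partial E|\lesssim\kappa^{-d}|z|^{d+3-|\alpha|},\qquad|\alpha|\le d+3,
\]
on the segment $[\lambda_+,\lambda]$. Each derivative of $\bar z/z$ or $\bar z/z^2$ costs at most $|z|^{-1}$. Hence the derivatives of order $n\le d+2$ of the other terms are $\cO(\kappa^{-d}|z|^{d+2-n})=\cO(\kappa^{2-n})$.
\end{proof}

\begin{proposition}\label{prop-R}
For $0<\kappa\le\kappa_0+\delta_0$ and $\Re\lambda>0$, we have $r_\pm/\lambda_\pm=\frac12+\cS(\kappa^2)$ and
\[
R:=\frac1D-1-\sum_\pm\frac{r_\pm}{z_\pm}=\cS_{d+2}(W),\qquad
W=\sum_{\ell\in\{0,\lambda_+,\lambda_-\}}\frac{\kappa^3}{\kappa+|\lambda-\ell|}.
\]
\end{proposition}

\begin{proof}
The points $0,\lambda_+,\lambda_-$ are bounded and at least $\tau_0$ apart. Choose $\varepsilon$ so small that the discs $|z_\pm|\le\varepsilon\kappa$ have radius at most $\tau_0/2$ and $|D|\le\frac12$ on them. Let $U$ be their union with $\{\Re\lambda>0\}$.

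\emph{Step 1: a Klein--Gordon symbol.} On $U$ we have $|D-1|\gtrsim(\kappa+|\lambda|)^{-2}$. This is clear on the discs, and follows from \eqref{expand} when $|\lambda|/\kappa$ is large. Elsewhere it follows from \eqref{defF} by compactness, since $F\ne0$ even at $\kappa=0$. We may thus define
\[
\Omega=\tau_0^2+\frac{\tau_0^2}{D-1},\qquad\text{so that}\qquad\frac1D-1=-\frac{\tau_0^2}{\Omega}.
\]
Let $\omega=(\tau_0^2+b)^{1/2}$. Inverting the two estimates of Lemma \ref{lem-ext}, the first on $\{\Re\lambda>0,\ |\lambda|\le\kappa\}$ and the second on the rest of $U$, we obtain
\[
\Omega=\lambda^2+\omega^2+\cS\big(\kappa^4(\kappa+|\lambda|)^{-2}\big).
\]
Since $\Omega(\lambda_\pm)=0$, it follows that $\lambda_\pm=\pm i\omega+\cS(\kappa^4)$. Hence, with $Q=z_+z_-$,
\begin{equation}\label{E}
E:=\Omega-Q=\cS\big(\kappa^4(\kappa+|\lambda|)^{-2}+\kappa^4\langle\lambda\rangle\big),\qquad
c_\pm:=\partial\Omega(\lambda_\pm)=\lambda_\pm-\lambda_\mp+\cS(\kappa^3).
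\end{equation}
By the definition of $\Omega$, $c_\pm=-\tau_0^2/r_\pm$, so $|c_\pm|\gtrsim1$. As $c_\pm\lambda_\pm=-2\tau_0^2+\cS(\kappa^2)$, the first claim follows. It remains to estimate
\[
-\frac{R}{\tau_0^2}=\frac1\Omega-\sum_\pm\frac1{c_\pm z_\pm}.
\]

\emph{Step 2: $|\Omega|\gtrsim|Q|$ for $\Re\lambda>0$.} We have $|E|\lesssim\kappa^2|Q|$, by \eqref{E} outside the discs and by $|E|\lesssim\kappa^3|z_\pm|$ inside. This suffices for small $\kappa$. For $\kappa$ bounded below, compactness and the invertibility of the differential at the zeros give $|D|\gtrsim\min(1,|z_+|,|z_-|)$. Then $|\Omega|=\tau_0^2|D|/|D-1|\gtrsim\langle\lambda\rangle^2|D|\gtrsim|Q|$.

\emph{Step 3: outside the discs.} Here $z_\pm=\cS(|z_\pm|)$, so both $1/Q$ and $1/\Omega$ are $\cS(|Q|^{-1})$. Partial fractions and \eqref{E} give
\[
-\frac{R}{\tau_0^2}=-\frac{E}{\Omega Q}+\sum_\pm\Big(\frac1{\lambda_\pm-\lambda_\mp}-\frac1{c_\pm}\Big)\frac1{z_\pm}=\cS(W).
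\]

\emph{Step 4: inside the discs.} By symmetry take $|z_+|\le\varepsilon\kappa$, where $W\gtrsim\kappa^2$. Lemma \ref{lem-div} gives $\Omega=z_+\big(c_++z_+(1+h)\big)$. The second factor is $z_-+\cS_{d+2}(\kappa^3)$, and it is bounded below by Step 2. Since $c_-=-c_++\cS(\kappa^3)$,
\[
\frac1\Omega-\frac1{c_+z_+}=-\frac{1+h}{c_+\big(c_++z_+(1+h)\big)}=\frac1{c_-z_-}+\cS_{d+2}(\kappa^2).\qedhere
\]
\end{proof}

Fix a smooth radial cutoff $\chi$, supported in $\kappa<\kappa_0+\delta_0$ and equal to $1$ for $\kappa\le\kappa_0+\delta_0/2$. Put $a_\pm=\chi r_\pm$, and define $G^r$ by
\begin{equation}\label{green}
\widehat G(t,k)=\delta(t)+\sum_\pm a_\pm(k)e^{\lambda_\pm(k)t}+\widehat G^r(t,k).
\end{equation}

\begin{proposition}\label{prop-Gr}
For $k\ne0$ and $0\le j\le m$,
\begin{equation}\label{Gr}
\big\|\langle\kappa t\rangle^{d+2-j}\kappa^j\partial_\kappa^j\widehat G^r\big\|_{L^2_t(\RR_+)}\lesssim\kappa^{5/2}\langle\kappa\rangle^{j-5}.
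\end{equation}
\end{proposition}

\begin{proof}
The Laplace transform of $\widehat G^r$ is $\chi R+(1-\chi)(1/D-1)$, which is holomorphic in $\Re\lambda>0$. By the Paley--Wiener and Plancherel theorems, it suffices to bound its derivatives $\kappa^{n+j}\partial^n\partial_\kappa^j$, $n+j\le d+2$, in $L^2$ uniformly on vertical lines. For $\chi R$, we use $\|W\|_{L^2}\lesssim\kappa^{5/2}$.

On the support of $1-\chi$, we have $|D|\gtrsim1$ by Theorem \ref{thm1}. By \eqref{Khigh}, the functions $\kappa^n\partial^n\partial_\kappa^j(D-1)$ are bounded there and have $L^2$ norm $\cO(\kappa^{-5/2})$. The Leibniz rule gives the same bound for $1/D-1=-(D-1)/D$.
\end{proof}

\subsection{Green function in physical space}

Let $P_q$, $q\in2^{\mathbb Z}$, be Littlewood--Paley projections to $\kappa\asymp q$.

\begin{proposition}\label{prop-phys}
If $a\in C^m$ has compact support in $\{\kappa<\kappa_0+\delta_0\}$, then
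\begin{equation}\label{disp}
\|\mathcal F^{-1}(ae^{t\lambda_\pm})\|_{L^p}\lesssim\langle t\rangle^{-d(1/2-1/p)},\qquad t\ge0,\quad2\le p\le\infty .
\end{equation}
Moreover,
\begin{equation}\label{GrL1}
\|\langle qt\rangle^mP_qG^r\|_{L^2_tL^1_x}\lesssim q^{5/2}\langle q\rangle^{m-5}.
\end{equation}
\end{proposition}

\begin{proof}
Since $\Re\lambda_\pm\le0$, Plancherel's theorem and interpolation reduce \eqref{disp} to $p=\infty$ and $t\ge1$. We use a standard integration by parts. Let $\Psi=\lambda_\pm(k)+ik\cdot x/t$, $r=(t^{-1}+|\nabla\Psi|^2)^{1/2}$ and $\varrho=\min(r,1)$. The operator
\[
\mathcal L=t^{-1}r^{-2}(1+\overline{\nabla\Psi}\cdot\nabla_k)
\]
fixes $e^{t\Psi}$. The functions $r^{-2}$ and $r^{-2}\overline{\nabla\Psi}$ are homogeneous in the vector $(t^{-1/2},\nabla\Psi)$, whose derivatives of orders $1$ to $m$ are bounded. Their derivatives of order $j\le m$ are therefore $\cO(\varrho^{-2-j})$ and $\cO(\varrho^{-1-j})$. After $m$ integrations by parts,
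\[
\Big|\int ae^{t\Psi}dk\Big|\lesssim\int_{\operatorname{supp}a}(t\varrho^2)^{-m}dk
\lesssim t^{-m}+\int_{\operatorname{supp}a}\big(1+t|\nabla\tau_*\pm x/t|^2\big)^{-m}dk .
\]
By \eqref{KG}, the Hessian of $\tau_*$ is at least $c_0$ times the identity. We may thus take $\nabla\tau_*$ as a new variable, and the bound $t^{-d/2}$ follows because $2m>d$.

Next, the Cauchy--Schwarz inequality with the weight $\langle qx\rangle^{m}$ gives
\begin{equation}\label{bern}
\|h\|_{L^1}\lesssim\sum_{j\le m}q^{j-d/2}\|\nabla^j\widehat h\|_{L^2}.
\end{equation}
Apply this to $P_qG^r(t)$ and take the weighted $L^2_t$ norm. Since $d+2-j\ge m$, \eqref{Gr} gives \eqref{GrL1}.
\end{proof}

\section{Linear decay}\label{sec-decay}

\subsection{Phase mixing for the free density}

We use the following consequence of the Hardy inequality of Bourgain and Pe{\l}czy\'nski--Wojciechowski \cite{PW}; see also \cite{Kolyada}:
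\begin{equation}\label{BPW}
\|\widehat h\|_{L^1(\RR^n)}\lesssim\|h\|_{W^{n,1}(\RR^n)},\qquad n\ge2 .
\end{equation}
With $W^{n+1,1}$ on the right this is elementary, so the citation serves only to reach the lowest values of $N_3$.

Define the Wigner function $g$ by $\gamma_0(x-y,x+y)=\int e^{-iy\cdot v}g(x,v)\,dv$. Applying \eqref{BPW} in $y$ and using \eqref{data}, we get
\begin{equation}\label{moment}
\int\langle v\rangle M(v)\,dv<\infty,\qquad M(v):=\sum_{|\alpha|\le d+2}\|\partial_v^\alpha g(\cdot,v)\|_{L^1_x}.
\end{equation}
By \eqref{volterra}, $\rho^0(t,x)=\int g(x-tv,v)\,dv$. Applying $(t\partial_x)^\alpha$ replaces $g$ by $\partial_v^\alpha g$, so $\|(t\partial_x)^\alpha\rho^0\|_{L^1}\lesssim1$ for $|\alpha|\le d+2$. Consequently
\begin{equation}\label{free}
|\hrho^0(t,k)|\lesssim\langle\kappa t\rangle^{-d-2},\qquad\|P_q\rho^0(t)\|_{L^1}\lesssim\langle qt\rangle^{-m}.
\end{equation}
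Two time derivatives of $\rho^0$ would require a second velocity moment. We avoid this by differentiating only the slow particles.

\begin{lemma}\label{lem-split}
For $s\ge\frac12$ we can write $\rho^0=\rho^1+\rho^2$, where $\rho^1$ and $\partial_s\rho^1$ are bounded in $L^1_x$, and
\[
\int_{1/2}^\infty\big(\|\partial_s^2\rho^1(s)\|_{L^1}+\|\rho^2(s)\|_{L^1}\big)\,ds<\infty .
\]
\end{lemma}

\begin{proof}
Let $\rho^1(s,x)=\int\vartheta(v/s)g(x-sv,v)\,dv$, where $\vartheta$ is smooth, equal to $1$ for $|v|\le1$ and to $0$ for $|v|\ge2$. Since $s\partial_se^{-isk\cdot v}=v\cdot\nabla_ve^{-isk\cdot v}$, the operator $s\partial_s$ acts on the amplitude $\vartheta(v/s)g$ as $s\partial_s-v\cdot\nabla_v-d$. Hence, for $j\le2$,
\[
\|\partial_s^j\rho^1(s)\|_{L^1}\lesssim s^{-j}\int_{|v|\le2s}\langle v\rangle^jM\,dv,\qquad
\|\rho^2(s)\|_{L^1}\lesssim\int_{|v|\ge s}M\,dv .
\]
The claims follow from Fubini's theorem and \eqref{moment}.
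\end{proof}

\subsection{Density representation}

By \eqref{green}, $\rho=\sum_\pm\rho^{osc}_\pm+\rho^r$ with
\begin{equation}\label{rep}
\hrho^{osc}_\pm=a_\pm\int_0^te^{\lambda_\pm(t-s)}\hrho^0(s)\,ds+\frac{a_\pm}{\lambda_\pm}\,\hrho^0(t),\qquad
\hrho^r=\mathcal P\hrho^0+\widehat G^r\star_t\hrho^0,
\end{equation}
where $\mathcal P=1-\sum_\pm a_\pm/\lambda_\pm$. This is the splitting of \cite[Proposition 4.2]{NY}, except that there the term $a_\pm\lambda_\pm^{-2}\partial_t\hrho^0$ is also added to $\hrho^{osc}_\pm$ and subtracted from $\hrho^r$. Proposition \ref{prop-R} gives
\begin{equation}\label{P}
|\kappa^j\partial_\kappa^j\mathcal P|\lesssim\min(\kappa^2,1),\qquad j\le m .
\end{equation}

\subsection{Proof of Theorem \ref{thm2}}

\emph{The oscillatory part.} Let $t\ge1$ and $p\ge2$. By \eqref{free}, $\|\hrho^0(s)\|_{L^{p'}}\lesssim s^{-d/p'}$. By the Hausdorff--Young inequality, the last term of $\hrho_\pm^{osc}$ and the integral over $[t/2,t]$ contribute $\cO(t^{1-d/p'})$. Since $d\ge2$, this is within the bound \eqref{osc}.

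On $[0,t/2]$ we use \eqref{disp} and Young's inequality. They apply directly to $\rho^0$ on $[0,\frac12]$ and to $\rho^2$ on $[\frac12,\frac t2]$, as both are bounded in $L^1_{s,x}$. For the remaining piece,
\[
\int_{1/2}^{t/2}e^{\lambda_\pm(t-s)}\hrho^1ds
=-\Big[e^{\lambda_\pm(t-s)}\Big(\frac{\hrho^1}{\lambda_\pm}+\frac{\partial_s\hrho^1}{\lambda_\pm^2}\Big)\Big]_{1/2}^{t/2}
+\int_{1/2}^{t/2}e^{\lambda_\pm(t-s)}\frac{\partial_s^2\hrho^1}{\lambda_\pm^2}\,ds .
\]
Lemma \ref{lem-split} and \eqref{disp}, with $a=a_\pm/\lambda_\pm$ and $a=a_\pm/\lambda_\pm^2$, now give \eqref{osc}.

\emph{The remainder.} Let $t\ge1$. Splitting the interval at $t/2$ shows that, for $n\ge1$,
\[
\big\|\langle\kappa s\rangle^{-n}\langle\kappa(t-s)\rangle^{-n}\big\|_{L^2_s(0,t)}\lesssim\kappa^{-1/2}\langle\kappa t\rangle^{-n}.
\]
We use this with the Cauchy--Schwarz inequality in the time convolution. With $n=d+2$, the bounds \eqref{Gr}, \eqref{free} and \eqref{P} give
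\[
\|\rho^r(t)\|_{L^\infty}\lesssim\int\min(\kappa^2,1)\langle\kappa t\rangle^{-d-2}\,dk\lesssim t^{-d-2}\log(1+t).
\]
By \eqref{bern} and \eqref{P}, the kernel of $\mathcal P$ localized to $\kappa\asymp q$ has $L^1$ norm $\cO(\min(q^2,1))$. With $n=m\ge2$, the bounds \eqref{GrL1} and \eqref{free} then give
\[
\|\rho^r(t)\|_{L^1}\lesssim\sum_{q\le1}q^2\langle qt\rangle^{-m}+\sum_{q>1}(1+q^{m-3})(qt)^{-m}\lesssim t^{-2}\log(1+t).
\]
Interpolation yields \eqref{reg}.

\emph{Short times.} If $N_3\ge2d$, then $\widehat\gamma_0\in L^1(\RR^{2d})$ by \eqref{BPW}, so $\sup_t|\hrho^0(t,\cdot)|\in L^1\cap L^\infty$. Since $|K|\le\tau_0^2t$, Gronwall's lemma in \eqref{volterra} shows that $\rho$ is bounded in $L^2\cap L^\infty$ for $t<1$. On that interval we take $\rho^{osc}_\pm=\rho/2$ and $\rho^r=0$.

If $N_3<2d$, the kernel $\gamma_0=(|x|^2+|y|^2)^{-1/4}e^{-|x|^2-|y|^2}$ satisfies \eqref{data}, but its density is unbounded. No decomposition can then satisfy \eqref{osc} and \eqref{reg} at $t=0$ with $p=\infty$. \qed

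\end{document}
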